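# On the classification of non-big 1-ample Ulrich bundles in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension and rank, the Ulrich bundles that are 1-ample and not big. This includes all non-big Ulrich bundles on smooth varieties containing no planes.

## 1. Introduction

Let $X\subseteq\mathbb P^N$ be a smooth projective variety of dimension $n$. A vector bundle $\mathcal E$ on $X$ is Ulrich if $H^i(\mathcal E(-p))=0$ for all $i\ge 0$ and $1\le p\le n$; see [ES, B]. Such a bundle is globally generated, and its failure to be more positive is governed by the linear spaces in $X$. Indeed, Lopez and Sierra [LS] proved that the fibers of
$$\varphi:\mathbb P(\mathcal E)\to\mathbb PH^0(\mathcal E)$$
project isomorphically onto linear spaces. In particular, $\mathcal E$ is very ample if $X$ contains no lines.

Non-big Ulrich bundles were classified on surfaces and threefolds by Lopez and Muñoz [LM]. Fourfolds, quadrics and bundles of numerical dimension at most $\frac n2+\operatorname{rk}\mathcal E-1$ were treated in [LMS1, LMS2], and varieties of Picard number one by Lopez and Takahashi [LT].

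Our purpose is to give a classification with no bound on the dimension, the rank or the Picard number. We begin with the varieties that come right after those without lines.

**Theorem 1.** *Let $X\subseteq\mathbb P^N$ be a smooth irreducible variety containing no planes, and let $\mathcal E$ be an Ulrich bundle on $X$. Then $\mathcal E$ is not big if and only if there is a smooth morphism $f:X\to T$ onto a smooth projective variety such that either:*

1. *the fibers of $f$ are lines and $\mathcal E$ is a pull-back from $T$; or*
2. *the fibers of $f$ are quadric threefolds, on which $\mathcal E$ restricts to the spinor bundle.*

Recall that $\mathcal E$ is *1-ample* if the fibers of $\varphi$ have dimension at most one. This is automatic when $X$ contains no planes. In general four more types appear, one of them attached to the group $G_2$.

**Theorem 2.** *Let $X\subseteq\mathbb P^N$ be a smooth irreducible variety and let $\mathcal E$ be a rank $r$ Ulrich bundle on $X$. Then $\mathcal E$ is 1-ample and not big if and only if there is a smooth morphism $f:X\to T$ onto a smooth projective variety, whose fibers $F$ are linear spaces or quadrics, such that $(F,\mathcal E_{|F})$ is one of the following.*

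*If $F$ is a linear space:*

- *(i) $(\mathbb P^1,\mathcal O^{\oplus r})$;*
- *(ii) $(\mathbb P^m,\Omega_{\mathbb P^m}(2))$, with $m\ge2$;*
- *(iii) $(\mathbb P^m,\mathcal N(1))$, with $m\ge3$ odd and $\mathcal N$ a null correlation bundle.*

*If $F$ is a quadric:*

- *(iv) $(Q_3,\mathcal S)$, with $\mathcal S$ the spinor bundle, $c_1(\mathcal S)=1$;*
- *(v) $(Q_5,\mathcal C(2))$, with $\mathcal C$ a Cayley bundle [O], $c_1(\mathcal C)=-1$;*
- *(vi) $(Q_6,\mathcal U(2))$, with $\mathcal U$ the tautological rank $3$ subbundle on $Q_6\cong OG(3,7)$.*

All six cases occur (Remark 5.2). The last two occur exactly in dimensions $n\ge7$. We do not obtain a classification of all non-big Ulrich bundles: the case where $\varphi$ has a fiber of dimension at least two is not treated here.

The proof goes through manifolds with two projective bundle structures, one of them a $\mathbb P^1$-bundle. Manifolds with two such structures were classified when both have relative dimension one in [MOS, W], and under a uniformity assumption in [ORS]. Here uniformity has to be proved. The main tool is Proposition 4.1, obtained by a growth argument on a polynomial ring mapping onto the cohomology ring. An inequality of the same shape is used for convex varieties in [HC, §6]. The use of reflections attached to $\mathbb P^1$-fibrations comes from [D, OSWW].

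We work over the complex numbers.

## 2. Notation and general facts on vector bundles

We write $\pi:\mathbb P(\mathcal E)=\operatorname{Proj}(\operatorname{Sym}\mathcal E)\to X$ for the projection, $\xi$ for the tautological class, and $H$ for the hyperplane class and its pull-backs. The bundle $\mathcal E$ is big if $\xi$ is big. For a linear space $\Lambda\subseteq\mathbb P^N$, we denote by $\widehat\Lambda\subseteq\mathbb C^{N+1}$ the corresponding vector space.

**Definition 2.1.** Let $\mathcal E$ be an Ulrich bundle. We set $Y=\varphi(\mathbb P(\mathcal E))$ and $\Pi_v=\pi(\varphi^{-1}(v))$ for $v\in Y$.

The first assertion below is [LS, Thm. 2].

**Remark 2.2.** Every $\Pi_v$ is a linear space, isomorphic to $\varphi^{-1}(v)$. If $\mathcal E$ is 1-ample and not big, then $Y$ is smooth and $\varphi$ is the projection $\mathbb P(\mathcal F)\to Y$ of a rank $2$ bundle $\mathcal F$ with tautological class $H$.

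*Proof.* By [ES, Prop. 2.1], $\mathcal E$ has a linear presentation on $\mathbb P^N$. Thus $\mathbb P(\mathcal E)\subseteq\mathbb P^N\times\mathbb PH^0(\mathcal E)$ is cut out by bilinear equations. Reading them with the two factors exchanged gives $\mathbb P(\mathcal E)=\mathbb P(\mathcal F)$ for a quotient $\mathcal F$ of $\mathcal O_Y^{\oplus(N+1)}$.

If $\mathcal E$ is 1-ample and not big, every fiber is a line. As $Y$ is reduced, $\mathcal F$ is locally free of rank $2$. Then $Y$ is smooth because $\mathbb P(\mathcal F)$ is. ∎

We will use the following three results.

**Theorem 2.3** ([OSW, Thm. A.1]; for Fano manifolds, [OSWW]). *Let $M$ be a smooth projective variety of Picard number $r$ with $r$ smooth $\mathbb P^1$-fibrations whose fibers are numerically independent. Then $M$ is the complete flag variety of a semisimple group.*

The nodes of the Dynkin diagram then correspond to the fibrations. The Cartan integers are the numbers $-K_i\cdot\Gamma_j$, where the $K_i$ are the relative canonical classes and the $\Gamma_j$ are the fibers.

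**Theorem 2.4** ([N, Thm. IV.4.1]). *Let $\mathcal G$ be a slope-semistable rank $r$ bundle on a polarized projective manifold. If $2r\operatorname{ch}_2(\mathcal G)=c_1(\mathcal G)^2$ in rational cohomology, then $\xi-\frac1r\pi^*c_1(\mathcal G)$ is nef on $\mathbb P(\mathcal G)$.*

**Theorem 2.5** ([Z, Ch. I]). *The Gauss map of a smooth irreducible nonlinear projective variety is finite.*

## 3. The fibration associated to a non-big 1-ample Ulrich bundle

In this section and the next, $\mathcal E$ is a rank $r$ Ulrich bundle that is 1-ample and not big. We call the lines $\Pi_v$ *special*. Two points of $X$ are *equivalent* if a chain of special lines joins them.

For $x\in X$, let $C_l(x)$ be the variety of chains
$$(x=x_0,v_1,x_1,\dots,v_l,x_l),\qquad v_i\in Y,\quad x_{i-1},x_i\in\Pi_{v_i}.$$
It is a tower of projective bundles, and these towers form a smooth projective family over $X$. The images of the maps $x_l:C_l(x)\to X$ are irreducible and increase with $l$. Once two consecutive images agree, all later ones agree. Hence the image of $C_n(x)$ is the equivalence class of $x$.

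**Lemma 3.1.** *Let $F$ be an equivalence class, with its reduced structure. Set $P=\pi^{-1}(F)$ and $Y_F=\varphi(P)$.*

- *(a) $F$ and $Y_F$ are smooth, and $F$ is rationally connected.*
- *(b) A class of positive degree in $H^*(P,\mathbb C)$ that is a pull-back from both $F$ and $Y_F$ is zero.*
- *(c) A vector bundle on $F$ that is trivial on every special line is trivial.*

*Proof.* We have $P=\varphi^{-1}(Y_F)$, and both $\pi$ and $\varphi$ are smooth. Therefore
$$\pi^{-1}(\operatorname{Sing}F)=\operatorname{Sing}P=\varphi^{-1}(\operatorname{Sing}Y_F).$$
So $\operatorname{Sing}F$ is a union of equivalence classes, and is empty. As $F$ is dominated by $C_n(x)$, we get (a).

Suppose $\pi^*\alpha=\varphi^*\beta$ in positive degree. On $C_n(x)$ we have $x_{i-1}^*\alpha=v_i^*\beta=x_i^*\alpha$ for every $i$, so $x_n^*\alpha=x_0^*\alpha=0$. A surjective morphism of projective manifolds induces an injection on cohomology. This gives (b).

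A bundle as in (c) becomes, on $P$, a pull-back from $Y_F$. The same argument shows that its pull-back to $C_n(x)$ is trivial, so it is numerically flat. By [DPS, Thm. 1.18] it is an iterated extension of flat bundles. Since $F$ is simply connected and $H^1(\mathcal O_F)=0$, it is trivial. ∎

The next lemma is close to results of Kanemitsu [K]. We give a direct proof.

**Lemma 3.2.** *The equivalence classes are the fibers of a smooth morphism $f:X\to T$ onto a smooth projective variety.*

*Proof.* The dimension of the class of $x$ is the numerical dimension of $x_n^*H$ on $C_n(x)$. It is therefore independent of $x$.

Let $F$ be a class. Since $\pi^*N_{F/X}\cong\varphi^*N_{Y_F/Y}$, the bundle $N_{F/X}$ is trivial by Lemma 3.1(c). As $H^1(\mathcal O_F)=0$, the Hilbert scheme is smooth at $[F]$, and the universal family is étale over $X$ along $F$. So an analytic neighborhood of $F$ is smoothly fibered over a ball by the deformations of $F$.

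For $x$ near $F$, the class of $x$ lies in this neighborhood, by properness of the family $C_n(x)$. Being compact and connected, it lies in a fiber, and it equals that fiber by dimension. Hence the map sending $x$ to the Hilbert point of its class is holomorphic, thus algebraic, and is a submersion onto a smooth variety. ∎

## 4. Projective bundles that are also $\mathbb P^1$-bundles

Fix a fiber $F$ of $f$, of dimension $m$, and set $\mathcal G=\mathcal E_{|F}$. We keep the names $\pi:P\to F$ and $\varphi:P\to Y_F$. Let $\ell$ be a line in a fiber of $\pi$. Let $L$ be a fiber of $\varphi$, which we identify with a special line. Then
$$H\cdot L=\xi\cdot\ell=1,\qquad H\cdot\ell=\xi\cdot L=0.$$
Set
$$c=c_1(\mathcal G)\cdot L,\qquad a=\varphi^*c_1(\mathcal F)\cdot\ell .$$

Assume throughout this section that $F$ is not a line. Then $r\ge2$ and $a,c\ge1$. Indeed, if $a=0$, only one special line passes through each point. If $c=0$, then $\mathcal G$ is trivial by Lemma 3.1(c), so $F\subseteq\Pi_v$ for some $v$.

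The ring $H^*(P,\mathbb C)$ is free over $H^*(Y_F,\mathbb C)$ with basis $1,H$. For $u_0,u_1\in H^*(Y_F,\mathbb C)$, define
$$\partial(u_0+u_1H)=u_1.$$
By Lemma 3.1(b), $\partial$ is injective on $H^j(F,\mathbb C)$ for $j>0$. It follows, in this order, that
$$H^2(F,\mathbb C)=\mathbb CH,\qquad H^2(Y_F,\mathbb C)=\mathbb C\xi,\qquad H^4(F,\mathbb C)=\mathbb CH^2 .$$
Thus $c_1(\mathcal G)=cH$, $c_1(\mathcal F)=a\xi$, and $2\operatorname{ch}_2(\mathcal G)=\theta H^2$ for some $\theta\in\mathbb Q$. From $-K_P\cdot L=2$ we get
$$-K_F=(c+2)H.\tag{4.1}$$

Put $\eta=2H-a\xi$. The map $\sigma=1-\eta\partial$ is the ring automorphism that fixes $H^*(Y_F,\mathbb C)$ and exchanges $H$ with $a\xi-H$. On even cohomology it satisfies
$$\partial(uw)=\partial(u)\,w+\sigma(u)\,\partial(w).\tag{4.2}$$

**Proposition 4.1.** *If $r\ge3$, then*
$$\Big(\frac{ac}r-1\Big)^2+\frac{a^2}{r}\,\Big|\theta-\frac{c^2}r\Big|\le1 .$$

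*Proof.* Denote the left-hand side by $\kappa^2$, and suppose that $\kappa>1$. We will contradict the nilpotency of $H$.

Choose homogeneous generators $H,g_1,\dots,g_t$ of $H^{\rm ev}(F,\mathbb C)$. Consider the polynomial ring
$$R=\mathbb C[H,\xi,g_1,\dots,g_t],$$
graded by half the cohomological degree. Let $I$ be the kernel of the surjection $R\to H^{\rm ev}(P,\mathbb C)$. We lift both bundle structures to $R$.

For $1\le j\le r-1$, choose a homogeneous lift $c_j\in\mathbb C[H,g_1,\dots,g_t]$ of $c_j(\mathcal G)$, with
$$c_1=cH,\qquad c_2=\tfrac12(c^2-\theta)H^2.$$
Here we use $r\ge3$. Define $c_r\in R$ by
$$\xi^r-c_1\xi^{r-1}+\dots+(-1)^rc_r=0.\tag{4.3}$$
The subring $A=\mathbb C[H,g_1,\dots,g_t,c_r]$ maps onto $H^{\rm ev}(F,\mathbb C)$, and $R$ is a free $A$-module with basis $1,\xi,\dots,\xi^{r-1}$. By the projective bundle formula, an element of $R$ lies in $I$ if and only if its coefficients in this basis do.

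Next choose homogeneous lifts $d_j\in R$ of $\partial g_j$, so that $\deg d_j=\deg g_j-1$. Define a graded endomorphism $\sigma$ of $R$ by
$$\sigma(H)=a\xi-H,\qquad\sigma(\xi)=\xi,\qquad\sigma(g_j)=g_j-\eta d_j.$$
It is the identity modulo $\eta$. So $\partial=(1-\sigma)/\eta$ is defined on $R$ and satisfies (4.2). The map $R\to H^{\rm ev}(P,\mathbb C)$ commutes with $\sigma$ and $\partial$ on the generators, hence everywhere. In particular $\partial I\subseteq I$.

We now define $r$ *successors* of a point $p\in\operatorname{Spec}R=\mathbb C^{t+2}$. Let $\xi_1,\dots,\xi_r$ be the roots of
$$z^r-c_1(p)z^{r-1}+\dots+(-1)^rc_r(p).$$
Let $p'$ be obtained from $p$ by replacing its $\xi$-coordinate with one of the $\xi_i$. By (4.3), every element of $A$ takes the same value at $p$ and $p'$. The corresponding successor $p^+$ is defined by $u(p^+)=(\sigma u)(p')$ for $u\in R$.

Let $V_d\subseteq\mathbb C^{t+2}$ be the common zero set of the elements of $I$ of degree at most $d$.

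**Claim 4.2.** *If $p\in V_d$, then every successor $p^+$ lies in $V_d$. Moreover $u(p^+)=u(p)$ for every $u\in I\cap A$ of degree $d+1$.*

*Proof.* The set $V_d$ is cut out by the homogeneous elements of $I\cap A$ of degree at most $d$. Hence $p'\in V_d$. Let $u\in I\cap A$ have degree at most $d+1$. Then $\partial u\in I$ has degree at most $d$, so
$$u(p^+)=u(p')-\eta(p')\,(\partial u)(p')=u(p).$$
This proves both assertions. ∎

**Claim 4.3.** *If $H(p)\ne0$, some successor satisfies $|H(p^+)|\ge\kappa|H(p)|$.*

*Proof.* The ratios $H(p^+)/H(p)$ are the numbers $z_i=a\xi_i/H(p)-1$. We have $\sum\xi_i=cH(p)$ and $\sum\xi_i^2=\theta H(p)^2$. So the $z_i$ have mean $\mu=ac/r-1$, and
$$\sum(z_i-\mu)^2=a^2\Big(\theta-\frac{c^2}r\Big).$$
Therefore
$$\frac1r\sum|z_i|^2=\mu^2+\frac1r\sum|z_i-\mu|^2\ge\kappa^2 .$$
Hence $|z_i|\ge\kappa$ for some $i$. ∎

**Claim 4.4.** *If $V_d$ contains a point with $H\neq0$, then so does $V_{d+1}$.*

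*Proof.* By the previous claims there is a sequence $p_0,p_1,\dots$ in $V_d$, each point a successor of the preceding one, such that $h_s=|H(p_s)|$ satisfies $h_s\ge\kappa h_{s-1}>0$. Since $a\xi(p_s)=H(p_{s-1})+H(p_s)$, we have $\xi(p_s)=O(h_s)$.

We show that $g_j(p_s)=O(h_s^{\deg g_j})$ by induction on $\deg g_j$. We have
$$g_j(p_s)-g_j(p_{s-1})=-(\eta d_j)(p'_{s-1}).$$
The right-hand side is a weighted homogeneous polynomial of degree $\deg g_j$ in $H(p_{s-1})$, $\xi(p_s)$ and the $g_i(p_{s-1})$ with $\deg g_i<\deg g_j$. So it is $O(h_s^{\deg g_j})$. Summing over $s$ and using $h_{s-i}\le\kappa^{-i}h_s$ gives the estimate.

Now rescale each $p_s$, by the $\mathbb C^*$-action of the grading, to a point $q_s\in V_d$ with $H(q_s)=1$. The sequence $q_s$ is bounded, so it has a limit point $q\in V_d$ with $H(q)=1$. For $u\in I\cap A$ of degree $d+1$, Claim 4.2 gives
$$u(q_s)=\frac{u(p_0)}{H(p_s)^{d+1}}\longrightarrow0 .$$
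Hence $q\in V_{d+1}$. ∎

Since $V_0=\mathbb C^{t+2}$, every $V_d$ contains a point with $H\ne0$. But $H^{m+1}\in I$, a contradiction. ∎

We now study the splitting of $\mathcal G$ on special lines. Each fiber $\pi^{-1}(x)$ maps to the space of lines through $x$, and the pull-back of $\mathcal O(1)$ under this map is $\mathcal O(a)$. The map is therefore finite. So $\mathcal G_{|L}$ has exactly one trivial summand, and for every special line
$$\mathcal G_{|L}\cong\mathcal O\oplus\Omega_{\pi|L},\qquad
\Omega_{\pi|L}\cong\bigoplus_{i=1}^{r-1}\mathcal O(e_i),\qquad e_i\ge1,\quad\sum e_i=c.\tag{4.4}$$
A priori the $e_i$ depend on $L$.

If $a=1$, the above maps are linear and give a subbundle $\mathcal G^*(2)\subseteq T_F$. The special lines through a point $x$ then fill a linear space $\Lambda_x\cong\mathbb P^r$ contained in $F$.

**Lemma 4.5.** *Suppose that $a=1$.*

- *(a) If $F$ is a linear space, then $\mathcal G\cong\Omega_{\mathbb P^m}(2)$ or $\mathcal G\cong\mathcal N(1)$.*
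- *(b) If $F$ is not a linear space, then $e_i\ge2$ for every $i$ and every special line.*

*Proof.* (a) Let $\mathcal K$ be the kernel of $\Omega_F(2)\to\mathcal G$. The normal bundle of $P$ in the point-line flag variety $\mathbb P(\Omega_F(2))$ is $\pi^*\mathcal K^*(\xi)$. Each $L$ has trivial normal bundle both in $P$ and in the flag variety, so $\mathcal K_{|L}$ is trivial. By Lemma 3.1(c), $\mathcal K\cong\mathcal O^{\oplus s}$.

Sections of $\Omega_F(2)$ are skew forms on $\mathbb C^{m+1}$, and the nowhere vanishing ones are the nondegenerate forms. Every pencil of skew forms has a degenerate member, so $s\le1$. This gives (a).

(b) For a special line $L$ we have an exact sequence
$$0\to T_{\pi|L}\to\mathcal O_L^{\oplus(m+r-2)}\to N_{L/F}\to0 .$$
So $L$ is free, and $N_{L/F}\cong\mathcal O(1)^{\oplus c}\oplus\mathcal O^{\oplus(m-1-c)}$. In particular, the special lines are smooth points of a single component $\mathcal H$ of the Hilbert scheme of lines in $F$.

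For a free line $L'\in\mathcal H$, let $\Theta(L')$ be the intersection of the embedded tangent spaces to $F$ at the points of $L'$. Then $\widehat{\Theta(L')}/\widehat{L'}=H^0(N_{L'/F}(-1))$, so $\dim\Theta(L')=c+1$.

For a special line $L$ we claim that
$$\Theta(L)=\langle\Lambda_z:z\in L\rangle.\tag{4.5}$$
The sequence above identifies $H^0(N_{L/F}(-1))$ with $H^1(T_{\pi|L}(-1))$. Under this identification, $\widehat\Lambda_z/\widehat L$ is the image of the coboundary map $T_{\pi,z}\to H^1(T_{\pi|L}(-z))$. That map is dual to the evaluation of $H^0(\Omega_{\pi|L}(-1))$ at $z$. A nonzero section does not vanish at every $z$, so these images span. This proves (4.5).

Suppose now that $e_1=1$ for some special line $L$. As $z$ varies in $L$, the spaces $\widehat\Lambda_z/\widehat L$ form the subbundle $\bigoplus\mathcal O(1-e_i)$ of $(\mathbb C^{N+1}/\widehat L)\otimes\mathcal O_L$. Its trivial summand gives a plane $M$ with
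$$L\subset M\subseteq\Lambda_z\quad\text{for all }z\in L.$$
Every line in $M$ meets $L$, so it is special, hence free.

By (4.5), $\Theta(L)$ lies in the tangent space to $F$ at every point of $M$. This gives a subbundle $\mathcal O(1)^{\oplus(c-1)}\subseteq N_{M/F}$. The quotient has degree zero by (4.1) and is nef on every line, so it is trivial. Thus
$$N_{M/F}\cong\mathcal O(1)^{\oplus(c-1)}\oplus\mathcal O^{\oplus(m-1-c)} .$$
This bundle is globally generated and rigid, and its $H^1$ vanishes. So $M$ deforms to a plane $M'$ through a general point $x\in F$, with the same normal bundle. All lines $L'\subset M'$ then have the same $\Theta(L')$.

The lines through the general point $x$ form a smooth subvariety of the projectivized tangent space. Its embedded tangent space at $[L']$ corresponds to $\Theta(L')$. So its Gauss map contracts the pencil of lines in $M'$ through $x$. By Theorem 2.5, the component containing this pencil is linear.

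As $x$ varies, it follows that $\Theta(L')\subseteq F$ for general $L'\in\mathcal H$. By specialization, the same holds for every special line. If two special lines $L_1,L_2$ meet, then $L_2\subset\Theta(L_1)\subseteq F$ by (4.5), and so $\Theta(L_1)=\Theta(L_2)$. Hence $\Theta$ is constant along chains, and $F=\Theta(L)$ is a linear space, a contradiction. ∎

We can now determine the fibers of $f$.

**Theorem 4.6.** *If $F$ is not a line, then either $(F,\mathcal G)$ is as in Lemma 4.5(a), or the following holds. There is an integer $e$ such that $\Omega_{\pi|L}\cong\mathcal O(e)^{\oplus(r-1)}$ for every special line $L$, the complete flag bundle of $\mathcal G$ is the complete flag variety of a simple group, and we are in one of the cases below.*

| type | $(a,e)$ | $F$ | $\mathcal G$ |
|---|---|---|---|
| $C_r$, $r\ge2$ | $(2,1)$ | $LG(r,2r)$ | $\mathcal U(1)$ |
| $B_r$, $r\ge3$ | $(1,2)$ | $OG(r,2r+1)$ | $\mathcal U(2)$ |
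| $G_2$ | $(1,3)$ | $Q_5$ | $\mathcal C(2)$ |
| $G_2$ | $(3,1)$ | the adjoint fivefold in $G(2,7)$ | $\mathcal U^*$ |

*Here $\mathcal U$ is the tautological subbundle, and $H$ generates $\operatorname{Pic}F$.*

*Proof.* If $r=2$, Theorem 2.3 applies to $P$, with Cartan integers $-a$ and $-c$. Hence $ac\le3$. The pairs $(a,c)=(1,1)$ and $(1,2)$ give $\mathbb P^2$ and $\mathbb P^3$, as in Lemma 4.5(a). The other three pairs are in the table.

Assume from now on that $r\ge3$ and that we are not in the case of Lemma 4.5(a). By (4.4) and Lemma 4.5(b),
$$e_i\ge2/a\quad\text{for every $i$ and every special line.}\tag{4.6}$$

**Claim 4.7.** *We have $ac<2r$.*

*Proof.* Otherwise Proposition 4.1 gives $ac=2r$ and $\theta=c^2/r$.

Let $\mathcal K\subset\mathcal G^*$ be a saturated subsheaf of rank $s$, with $0<s<r$. A general special line $L$ avoids the codimension two locus where $\mathcal K$ is not a subbundle. Moreover, $\mathcal K_{|L}$ does not contain the trivial summand of $\mathcal G^*_{|L}$, because a general point of $P$ is a general line in a fiber of $\mathcal G^*$. So $\mathcal K_{|L}$ injects into $\bigoplus\mathcal O(-e_i)$. By (4.6), its slope is at most $-2/a=-c/r$.

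Thus $\mathcal G$ is semistable. By Theorem 2.4, $\xi-\frac crH$ is nef. But this class has negative degree on $L$. ∎

If $a\ge2$, then $a(r-1)\le ac<2r$ forces $a=2$ and $c=r-1$, so that all $e_i=1$. If $a=1$, then $c=2r-2$ or $c=2r-1$.

**Claim 4.8.** *If $a=1$, then $c=2r-2$, so that all $e_i=2$.*

*Proof.* Suppose that $c=2r-1$. Then $\Omega_\pi$ has splitting type $(3,2,\dots,2)$ on every fiber of $\varphi$. The summands $\mathcal O(3)$ form a line subbundle $\mathcal O(3H-j\xi)\subset\Omega_\pi$ for some $j$.

Restricting to a fiber of $\pi$ gives a nowhere vanishing section of $\Omega_{\mathbb P^{r-1}}(j)$. So $j\ge2$ and
$$0=c_{r-1}(\Omega_{\mathbb P^{r-1}}(j))=\frac{(j-1)^r-(-1)^r}{j},$$
whence $j=2$. Since $\pi_*\Omega_\pi(2\xi)=\Lambda^2\mathcal G$, we obtain an everywhere nondegenerate section of $(\Lambda^2\mathcal G)(-3)$. Hence $\mathcal G^*\cong\mathcal G(-3)$ and $2c=3r$. This gives $r=2$, a contradiction. ∎

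We have shown that $\Omega_{\pi|L}\cong\mathcal O(e)^{\oplus(r-1)}$ for every $L$, with $(a,e)=(2,1)$ or $(1,2)$. Hence $\Omega_\pi(-eH)\cong\varphi^*\mathcal V$ for a bundle $\mathcal V$ on $Y_F$, and the complete flag bundles satisfy
$$\operatorname{Fl}(\mathcal G)\cong P\times_{Y_F}\operatorname{Fl}(\mathcal V).\tag{4.7}$$
The variety $\operatorname{Fl}(\mathcal G)$ has Picard number $r$. It has $r-1$ smooth $\mathbb P^1$-fibrations over $F$, and one more onto $\operatorname{Fl}(\mathcal V)$. By Theorem 2.3, it is a complete flag variety.

The first $r-1$ nodes form a diagram of type $A_{r-1}$. The last node is joined only to the end node corresponding to $\ell$, with Cartan integers $-a$ and $-e$. So the type is $B_r$ or $C_r$, with $H=\omega_r$ and $\xi=\omega_{r-1}$. The index $c+2$ in (4.1) distinguishes the two cases: it is $r+1$ for $LG(r,2r)$ and $2r$ for $OG(r,2r+1)$. Finally $\mathcal G=\pi_*\mathcal O(\xi)=\Lambda^{r-1}\mathcal U^*$, which is the bundle in the table. ∎

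## 5. Non-big 1-ample Ulrich bundles

Up to now we have used only the linear presentation of $\mathcal E$. Its Hilbert polynomial will remove most of the cases in Theorem 4.6.

**Lemma 5.1.** *Let $\mathcal E$ be a 1-ample non-big Ulrich bundle, and suppose that the fibers of $f$ are as in the table of Theorem 4.6. Then $\chi(F,\mathcal G(t))$ divides $(t+1)(t+2)\cdots(t+n)$ in $\mathbb Q[t]$.*

*Proof.* The construction (4.7) works over all of $X$. So $M=\operatorname{Fl}(\mathcal E)$ has $r$ smooth $\mathbb P^1$-fibrations over $T$, with fibers $\Gamma_i$ and relative canonical classes $K_i$. Define affine involutions of $N^1(M)_{\mathbb Q}$ by
$$s_i(D)=D+(D\cdot\Gamma_i+1)K_i .$$
The Euler characteristic is a polynomial function on $N^1(M)_{\mathbb Q}$. Relative duality for a $\mathbb P^1$-fibration gives $\chi(s_iD)=-\chi(D)$; see [D, OSWW]. So $\chi$ vanishes on the hyperplanes $D\cdot\Gamma_i=-1$, and on their images under the group generated by the $s_i$.

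Restriction to the fiber $\operatorname{Fl}(\mathcal G)$ is a surjection $D\mapsto\lambda(D)$ onto the rational weight space. It carries the $s_i$ to the simple reflections for the dot action of the Weyl group. Hence $\chi$ vanishes on the hyperplane
$$\langle\lambda(D)+\rho,\beta^\vee\rangle=0$$
for every positive root $\beta$. These hyperplanes are distinct, so $\chi(M,D)$ is divisible by the product of their equations. By Weyl's dimension formula, this product is a constant multiple of $\chi(\operatorname{Fl}(\mathcal G),\lambda(D))$.

Take $D=\xi+tH$. We get that $\chi(F,\mathcal G(t))$ divides $\chi(X,\mathcal E(t))$. The latter has degree $n$ and vanishes at $-1,\dots,-n$, because $\mathcal E$ is Ulrich. ∎

We are now in a position to prove the two theorems.

*Proof of Theorem 2.* Suppose first that $f$ exists as in the statement. In each of the cases (i)–(vi), the tautological class of $\mathbb P(\mathcal E_{|F})$ defines a $\mathbb P^1$-bundle whose fibers map onto lines. So every fiber of $\varphi$ has positive dimension, and $\mathcal E$ is not big.

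Moreover, each linear space $\Pi_v$ contains a line contracted by $f$, hence lies in a fiber $F$. Then $\varphi^{-1}(v)$ is contracted by the above $\mathbb P^1$-bundle, so it is a line. Thus $\mathcal E$ is 1-ample.

Conversely, let $\mathcal E$ be 1-ample and not big, and take $f$ from Lemma 3.2. If its fibers are lines, then $c=0$ by adjunction and we are in case (i). Otherwise Theorem 4.6 applies to every fiber. The numbers $m,r,a,c$ are constant, so all fibers have the same type. Lemma 4.5(a) gives (ii) and (iii).

It remains to go through the table. By Lemma 5.1, the roots of $\chi(F,\mathcal G(t))$ must be distinct integers. We compute them by Weyl's formula, in the standard coordinates.

*Type $C_r$.* Here
$$\xi+tH+\rho=(r+1,r,\dots,3,1)+t(1,\dots,1).$$
If $r\ge3$, the sum of the coordinates $4+t$ and $3+t$ gives the factor $2t+7$, which is impossible. So $r=2$, and we are in case (iv).

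*Type $B_r$.* Here
$$\xi+tH+\rho=\big(r+\tfrac12,\dots,\tfrac72,\tfrac52,\tfrac12\big)+\tfrac t2(1,\dots,1).$$
If $r\ge4$, the factor $t+5$ occurs twice. It comes once from the coordinate $\frac{5+t}2$, and once from the sum of $\frac{9+t}2$ and $\frac{1+t}2$. So $r=3$, and we are in case (vi).

*Type $G_2$.* On the adjoint fivefold, $\chi(\mathcal G(t))$ is a constant multiple of
$$(t+1)(t+2)(t+3)(3t+5)(3t+7),$$
which is impossible. So $F=Q_5$, and we are in case (v). ∎

*Proof of Theorem 1.* Since $X$ contains no planes, $\mathcal E$ is 1-ample by Remark 2.2, and Theorem 2 applies. The fibers in (ii), (iii), (v) and (vi) contain planes, so only (i) and (iv) remain. In case (i), $\mathcal E$ is trivial on the fibers of $f$, so $\mathcal E\cong f^*f_*\mathcal E$. ∎

**Remark 5.2.** Every case of Theorem 2 occurs. By Bott's theorem, $\mathcal G(-j)$ has no cohomology when $j$ belongs to the following set $J$, which has $m=\dim F$ elements.

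| case | $J$ |
|---|---|
| (i) | $\{1\}$ |
| (ii) | $\{1\}\cup\{3,\dots,m+1\}$ |
| (iii) | $\{1\}\cup\{3,\dots,m\}\cup\{m+2\}$ |
| (iv) | $\{1,2,3\}$ |
| (v) | $\{1,3,4,5,7\}$ |
| (vi) | $\{1,3,4,5,6,7\}$ |

Let $n\ge\max J$ and write $\{1,\dots,n\}\setminus J=\{j_1,\dots,j_{n-m}\}$. By the Künneth formula,
$$\mathcal G\boxtimes\mathcal O(j_1-1)\boxtimes\dots\boxtimes\mathcal O(j_{n-m}-1)$$
is an Ulrich bundle on the Segre product $F\times(\mathbb P^1)^{n-m}$. In cases (i) and (iv) this product contains no planes. In cases (v) and (vi), Lemma 5.1 shows that the condition $n\ge7$ is also necessary.
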